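\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\MA}{\mathscr M}
\newcommand{\HH}{\mathscr H}
\newcommand{\NN}{\mathscr N}
\newcommand{\eps}{\varepsilon}

\title[Caffarelli's theorems for reflection groups]
{Caffarelli's theorems on optimal transport for $\beta$-ensembles and finite reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caffarelli's contraction and regularity theorems are extended to invariant densities which vanish on the mirrors of a finite reflection group. In particular, the Brenier map between two $\beta$-ensembles with smooth potentials is a smooth diffeomorphism, and under the usual convexity assumptions it obeys the classical Lipschitz bound for every $\beta>0$ and every number of particles. We also prove the J\"orgens--Calabi--Pogorelov theorem for the associated weighted Monge--Amp\`ere equation.
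\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $E$ be a Euclidean space of dimension $d$ and $R\subset E$ a root system. By this we mean a finite, possibly empty, set of unit vectors which is stable under the reflections $s_\alpha$ ($\alpha\in R$). It need not be crystallographic or span $E$. Let $W$ be the group generated by the $s_\alpha$. The word `invariant' always refers to $W$. Write $\alpha(x)=\alpha\cdot x$ and $q(x)=\frac12|x|^2$, and call the hyperplanes $\{\alpha=0\}$ the \emph{walls}. Fix a positive system $R^+$ and an invariant function $R\ni\alpha\mapsto k_\alpha\in[0,\infty)$, and put
\[
 \omega(x)=\prod_{\alpha\in R^+}|\alpha(x)|^{k_\alpha},\qquad
 |X|_\omega=\int_X\omega\,dx,\qquad
 N=d+\sum_{\alpha\in R^+}k_\alpha .
\]
For the symmetric group, $\omega$ is a multiple of $\prod_{i<j}|x_i-x_j|^\beta$, the interaction of the $\beta$-ensembles of random matrix theory.

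Given two absolutely continuous probability measures $\mu$ and $\nu$ on $E$, there is a convex function $u$ whose gradient $T=\nabla u$ pushes $\mu$ forward to $\nu$. The map $T$ is unique $\mu$-almost everywhere (\cite{Br,Mc1}) and is called the \emph{Brenier map}. Two basic facts about it are due to Caffarelli. Suppose $\mu=e^{-V}dx$ and $\nu=e^{-U}dx$. His \emph{contraction theorem} (\cite{Ca4}) says that
\begin{equation}\label{eq:Caf}
 D^2V\le\Lambda,\quad D^2U\ge\lambda>0
 \quad\Longrightarrow\quad \operatorname{Lip}T\le\sqrt{\Lambda/\lambda}.
\end{equation}
His \emph{regularity theorem} (\cite{Ca1,Ca3}, see also \cite{CF}) says that $T$ is a smooth diffeomorphism if $V$ and $U$ are smooth on $E$.

Neither theorem applies when the densities contain the factor $\omega$, since they then vanish on the walls and the Hessian of $-\log\omega$ is unbounded. Bekerman, Figalli and Guionnet point out in \cite[\S1]{BFG} that the hypotheses of \eqref{eq:Caf} are never met by $\beta$-ensembles, and that the dependence of the exact transport maps on the dimension is therefore unclear. They construct approximate transport maps instead. In this paper we show that both theorems hold for invariant densities with the factor $\omega$, for every $R$ and $k$.

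We begin with \eqref{eq:Caf}.

\begin{thm}\label{thm:con}
Let $\Lambda,\lambda>0$. Let $V:E\to\RR$ and $U:E\to\RR\cup\{+\infty\}$ be invariant functions such that $V-\Lambda q$ is concave, $U-\lambda q$ is convex, and $\mu=e^{-V}\omega\,dx$ and $\nu=e^{-U}\omega\,dx$ are probability measures. Then the Brenier map from $\mu$ to $\nu$ is Lipschitz on $E$ with constant $\sqrt{\Lambda/\lambda}$.
\end{thm}

The constant is optimal and does not depend on $d$, $R$ or $k$. Our proof in \S\ref{sec:con} uses the convex envelope method of Alvarez, Lasry and Lions \cite{ALL}. It rests on the convexity of the logarithm of the ratio between the source density and a translate of the target density. The same ratio appears in the recent contraction criterion of \cite{Cr}. In our situation its logarithm is not convex on $E$, but the reflections confine the argument to a region where it is.

Next we state the regularity theorem. H\"older exponents such as $\sigma$ are always positive and non-integral.

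\begin{thm}\label{thm:reg}
Let $f$ and $g$ be positive invariant functions in $C^\sigma_{\rm loc}(E)$ such that $f\omega\,dx$ and $g\omega\,dx$ are probability measures. Then the Brenier map between them is a diffeomorphism of $E$ of class $C^{\sigma+1}_{\rm loc}$. In particular it is smooth across all the walls and their intersections if $f$ and $g$ are smooth.
\end{thm}

\begin{rem}
A local version is given in Theorem~\ref{thm:local}. If $\sigma<1$, every $C^\sigma$ function on a closed Weyl chamber extends to an invariant one. Hence Theorem~\ref{thm:reg} also gives $C^{\sigma+1}$ regularity up to the faces and corners for transport inside a chamber, with no symmetry assumption on $f$ and $g$.
\end{rem}

The equation behind Theorem~\ref{thm:reg} is
\begin{equation}\label{eq:MA}
 \MA(u):=\det D^2u\,\prod_{\alpha\in R^+}
 \Bigl(\frac{\partial_\alpha u}{\alpha(x)}\Bigr)^{k_\alpha}=e^F ,
\end{equation}
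with $F=\log f-\log g\circ\nabla u$. We understand it in the sense of Alexandrov.

\begin{defn}\label{defn:sol}
Let $\Omega\subset E$ be open, convex and invariant, and let $F$ be a locally bounded Borel function on $\Omega$. An invariant convex function $u:\Omega\to\RR$ is a \emph{solution with right-hand side $F$} if
\[
 |\partial u(X)|_\omega=\int_Xe^F\omega\,dx
 \qquad\text{for all Borel sets }X\subset\Omega .
\]
We call $u$ \emph{regular} if it is strictly convex and $C^1$. We call it \emph{entire} if $\Omega=E$ and $F$ is constant.
\end{defn}

The main step towards Theorem~\ref{thm:reg} is

\begin{thm}\label{thm:JCP}
Every entire solution is a quadratic polynomial.
\end{thm}

For $k=0$ this is the theorem of J\"orgens, Calabi and Pogorelov, in its form for Alexandrov solutions (see \cite{Fi}), and we shall use that case.

Some special cases of these results are known. If $k$ comes from the root multiplicities of a Riemannian symmetric space, then $\MA(u)$ is the Hessian determinant of the invariant extension of $u$ to the tangent space, and the three theorems reduce to the classical ones (cf.~\cite{Bi}). For $\beta$-ensembles of four or more particles this covers only $\beta=1,2,4$. For a single wall, Jhaveri and Savin \cite{JS} proved a Liouville theorem and boundary regularity results, allowing the two densities to have different exponents. Reflections were used for non-degenerate densities on cubes in \cite{CLW}. For more general cones, Collins and Tong \cite{CT} found a monotonicity formula, Collins, Firester and Tong \cite{CFT1,CFT2} studied homogeneous transport maps, and Li, Liu, Ma and Zhang \cite{LLMZ} obtained a splitting theorem on $(0,\infty)^l\times\RR^m$. To our knowledge, no regularity theorem of Schauder type and no classification of entire solutions was available for general $k$ when walls intersect.

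Theorems~\ref{thm:reg} and~\ref{thm:JCP} are proved in two stages. In \S\ref{sec:flat} we show that a solution close to $q$ is smooth. The linearization of $\MA$ at $q$ is the Dunkl Laplacian. We follow the compactness scheme of \cite{Ca1,Sa}, but no Harnack inequality for the nonlinear equation is needed, because the deviations from $q$ of a solution and of its Legendre transform are both almost subharmonic. In \S\ref{sec:JCP} we use the Collins--Tong monotonicity formula and Federer's dimension reduction to pass to homogeneous solutions which are smooth off the origin. These are classified by a maximum principle for the ratios $\alpha(x)/\partial_\alpha u$. In \S\ref{sec:beta} we specialize to $\beta$-ensembles and show that the hypotheses cannot be dropped.

\section{Sections and the Dunkl Laplacian}\label{sec:prelim}

This section collects the tools for the later ones. The arguments are adaptations of known ones.

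The roots with $k_\alpha>0$ form a root system, so we may and do assume that $k_\alpha>0$ for all $\alpha$. Let $Z$ be the space of $W$-fixed vectors. We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $u^*$ for the Legendre transform of $u$. Constants $c,C>0$ may depend on $(E,R,k)$ and change from line to line.

Call $A\in GL(E)$ \emph{admissible} if it commutes with $W$. Each root is then an eigenvector of $A$ and of its transpose, with the same eigenvalue. Hence both maps multiply $|\cdot|_\omega$ by $J(A)=|\det A|\prod_{\alpha\in R^+}|A\alpha|^{k_\alpha}$. Therefore, if $u$ has right-hand side $F$ and $h>0$, then
\begin{equation}\label{eq:scale}
 h^{-1}u\circ A\quad\text{has right-hand side}\quad
 F\circ A+\log\bigl(J(A)^2h^{-N}\bigr).
\end{equation}
We may also translate a solution along $Z$, or add an invariant affine function to it.

Suppose $u$ is regular. Then $\nabla u$ is an equivariant homeomorphism onto an open set. On any invariant convex open subset of that set, $u^*$ is a regular solution with right-hand side $-F\circ\nabla u^*$. Strict monotonicity of $\nabla u$ between $x$ and $s_\alpha x$, together with equivariance, gives
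\begin{equation}\label{eq:sign}
 \operatorname{sgn}\partial_\alpha u(x)=\operatorname{sgn}\alpha(x).
\end{equation}
For $z\in\Omega$ put $R_z=\{\alpha\in R;\,\alpha(z)=0\}$, and let $W_z$ be its reflection group. Let $\omega'$ be the product of those factors of $\omega$ which do not vanish at $z$. By \eqref{eq:sign}, the function
\[
 u^z(x)=u(z+x)-u(z)-\nabla u(z)\cdot x
\]
is a regular solution for $R_z$ on a small ball. Its right-hand side is the value at $z+x$ of
\begin{equation}\label{eq:loc}
 F+\log\omega'-\log\omega'\circ\nabla u .
\end{equation}
We say that $u$ \emph{has $C^\sigma$ data} if $F=\varphi-\psi\circ\nabla u$ with $\varphi,\psi\in C^\sigma_{\rm loc}$. This property is inherited by $u^z$.

Let $\varpi=\prod_{\alpha\in R^+}|\ell_\alpha|^{k_\alpha}$, where the $\ell_\alpha$ are arbitrary non-zero affine functions. For every convex body $K$,
\begin{equation}\label{eq:avg}
 c\prod_{\alpha\in R^+}\sup_K|\ell_\alpha|^{k_\alpha}
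 \le\frac{|K|_\varpi}{|K|}
 \le\prod_{\alpha\in R^+}\sup_K|\ell_\alpha|^{k_\alpha}.
\end{equation}
Indeed, John's lemma reduces this to $K=B_1$, where it follows from the compactness of the set of affine functions with $\sup_{B_1}|\ell|=1$. Thus $\varpi$ is doubling, and its mean over a convex body is at least $c$ times its mean over any smaller one. The next lemma is Caffarelli's argument for doubling measures (\cite{Ca2}, cf.~\cite{JS}).

\begin{lem}\label{lem:bal}
Let $u$ be a solution, $p\in\partial u(x_0)$, and $D(x)=u(x)-u(x_0)-p\cdot(x-x_0)$. Suppose the section $S=\{D<h\}$ is relatively compact in $\Omega$ and the oscillation of $F$ on $S$ is at most $M$. Then $x_0-c(S-x_0)\subset S$, where $c\in(0,1)$ depends only on $(E,R,k)$ and $M$.
\end{lem}

\begin{proof}
Choose affine coordinates with $B_1\subset S\subset B_d$ and replace $u$ by $D/h$. The weights on the source and on the target become weights $\varpi_0$ and $\varpi_1$ as in \eqref{eq:avg}. We have $\partial u(B_{1/2})\subset\overline B_2$. On the other hand $\partial u(S)$ contains the interior $K$ of the polar body of $S-x_0$, and $K\supset B_{1/2d}$. Hence
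\[
 |K|_{\varpi_1}\le e^M\frac{|B_d|_{\varpi_0}}{|B_{1/2}|_{\varpi_0}}\,|B_2|_{\varpi_1}
 \le Ce^M|B_{1/2d}|_{\varpi_1}.
\]
By \eqref{eq:avg} the volume of $K$ is at most $Ce^M$. As $K$ is convex and contains $B_{1/2d}$, its diameter is at most $Ce^M$. So $S$ contains the ball of radius $ce^{-M}$ about $x_0$, and the lemma follows.
\end{proof}

\begin{cor}\label{cor:regular}
Let $u$ be a solution on $E$. If $u^*$ is finite everywhere or $F$ is constant, then $u$ and $u^*$ are regular solutions on $E$.
\end{cor}

\begin{proof}
Suppose first that $F$ is constant. The convex set $\{u^*<\infty\}$ contains $\partial u(E)$, so it has interior points. Its support function is $\tau(\xi)=\lim_{t\to\infty}u(t\xi)/t$. If $p$ is an interior point, all the sections of slope $p$ are bounded, and Lemma~\ref{lem:bal} gives $D(x_0-ct\xi)\le D(x_0+t\xi)$ for $t>0$. Hence
\[
 c\bigl(\tau(-\xi)+p\cdot\xi\bigr)\le\tau(\xi)-p\cdot\xi .
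\]
If $\tau(\xi)<\infty$ for some $\xi\ne0$, we let $p\cdot\xi\to\tau(\xi)$ and get $\tau(\xi)+\tau(-\xi)\le0$. This is impossible for a set with interior points. So $u^*$ is finite everywhere.

Now suppose $u^*$ is finite. Then all the sections are bounded. Letting $h\to0$ in Lemma~\ref{lem:bal}, we see that the compact set $K=\{D=0\}$ contains $x_0-c(K-x_0)$ for each $x_0\in K$. Taking an extreme point for $x_0$, we get $K=\{x_0\}$. Thus $u$ is strictly convex and $u^*$ is $C^1$. The equation says that $\nabla u^*$ pushes $\omega\,dx$ to $e^F\omega\,dx$. It also shows that $\nabla u^*$ is injective off a null set, since $u$ is differentiable almost everywhere. Hence $u^*$ is a solution with right-hand side $-F\circ\nabla u^*$, and the same argument applies to it.
\end{proof}

Let $u$ be a regular solution with continuous $F$, and suppose $u(0)=0$ and $\nabla u(0)=0$. Let $h>0$ be small, or arbitrary if $u$ is entire. The centered ellipsoid of least volume containing $S_h=\{u<h\}$ is invariant. Hence it is $A_hB_1$ for a positive definite admissible $A_h$. Put $u_h=h^{-1}u\circ A_h$, and let $F_h$ be its right-hand side. By Lemma~\ref{lem:bal} and John's lemma,
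\begin{equation}\label{eq:norm}
 B_c\subset\{u_h<1\}\subset B_1,\qquad u_h(x)\ge|x|-1 .
\end{equation}
Since $u$ is strictly convex and $u(x)=o(|x|)$ at the origin,
\begin{equation}\label{eq:Ah}
 \|A_h\|\to0,\qquad\|hA_h^{-1}\|\to0\qquad(h\to0).
\end{equation}

\begin{lem}\label{lem:compact}
Every sequence $h\to0$ has a subsequence along which $u_h$ converges in $C^1_{\rm loc}(E)$ to an entire solution, and $F_h$ converges locally uniformly to its right-hand side. If $u$ is entire, the same holds for sequences $h\to\infty$.
\end{lem}

\begin{proof}
Let $x$ be close to $0$, or arbitrary if $u$ is entire. Apply Lemma~\ref{lem:bal} at $x_0=x$, with heights decreasing to $D(0)=x\cdot\nabla u(x)-u(x)$. We get $D((1+c)x)\le D(0)$, and so
\[
 u\bigl((1+c)x\bigr)\le(1+c)\,x\cdot\nabla u(x)
 \le\frac{2(1+c)}c\,u\bigl((1+\tfrac c2)x\bigr).
\]
The same inequality holds for $u_h$ on sets which exhaust $E$. Together with \eqref{eq:norm}, it bounds the $u_h$ locally uniformly. Therefore $B_1\subset\partial u_h(B_1)\subset B_C$. Since $F_h-F_h(0)\to0$ locally uniformly, $F_h(0)$ is bounded.

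Take a subsequence along which $u_h$ and $F_h$ converge. The measures $|\partial u_h(\cdot)|_\omega$ converge weakly to that of the limit, by the usual proof for Monge--Amp\`ere measures (\cite[Chapter~2]{Fi}). So the limit is an entire solution. It is $C^1$ by Corollary~\ref{cor:regular}, and hence the gradients converge locally uniformly.
\end{proof}

A limit as $h\to0$ obtained from $u^z$ is called a \emph{blow-up of $u$ at $z$}. It is an entire solution for $R_z$.

We turn to the linear theory. For any $C^2$ function $v$ put
\[
 \delta_\alpha v(x)=\frac{\partial_\alpha v(x)}{\alpha(x)}-\frac{v(x)-v(s_\alpha x)}{2\alpha(x)^2}
 =2\int_0^1(1-t)\,\partial_\alpha^2v\bigl(x-2t\alpha(x)\alpha\bigr)\,dt .
\]
The operator $\Delta_k=\Delta+\sum_{\alpha\in R^+}k_\alpha\delta_\alpha$ is the \emph{Dunkl Laplacian} with multiplicity function $k/2$ (\cite{Du}). It commutes with $W$, is symmetric with respect to $\omega\,dx$, and acts on invariant functions as $\omega^{-1}\operatorname{div}(\omega\nabla\,\cdot\,)$. Note that $\Delta_kq=N$. For bounded $v$ and $G$ on $B_r$, the inequality $\Delta_kv\ge G$ means that $\int v\,\Delta_k\zeta\,\omega\ge\int G\zeta\,\omega$ whenever $0\le\zeta\in C_c^\infty(B_r)$.

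By \cite{Ro}, $\Delta_k$ generates a symmetric Feller--Markov semigroup $H_tv(x)=\int h_t(x,y)v(y)\omega(y)\,dy$ with a smooth positive kernel. By \cite[Theorem~4.1]{ADH}, for all $j\ge0$ and all multi-indices $a,b$,
\begin{equation}\label{eq:heat}
 |\partial_t^j\partial_x^a\partial_y^bh_t(x,y)|
 \le\frac{C_{j,a,b}\,t^{-j-(|a|+|b|)/2}}{|B_{\sqrt t}(x)|_\omega}\,
 \max_{w\in W}e^{-c|x-wy|^2/t}.
\end{equation}
As $\omega$ is doubling, it follows that $\|\partial_t^j\partial^aH_tv\|_\infty\le Ct^{-j-|a|/2}\|v\|_\infty$. The following is essentially contained in \cite{DH}. Here $C^r(E)$ denotes the Banach space of bounded H\"older functions.

\begin{lem}\label{lem:Schauder}
For non-integral $r>0$, the operator $P=1-\Delta_k$ is an isomorphism of $C^{r+2}(E)$ onto $C^r(E)$.
\end{lem}

\begin{proof}
The integral formula for $\delta_\alpha$ shows that $P$ is bounded. Put $G_t=e^{-t}H_t$. For $v\in C^{r+2}(E)$ we have $\partial_tG_tv=-G_tPv$, so $P$ is injective.

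Let $f\in C^r(E)$, fix an integer $m>r/2$, and put $g_t=(-t)^m\partial_t^mG_tf$. For $t\le1$, mollification at scale $\sqrt t$ gives $f=f_0+f_1$ with $\|f_0\|_\infty\le Ct^{r/2}$ and $\|P^mf_1\|_\infty\le Ct^{r/2-m}$. Hence $\|g_t\|_\infty\le Ct^{r/2}$. Since $g_t=2^mG_{t/2}g_{t/2}$, we get $\|\partial^ag_t\|_\infty\le Ct^{(r-|a|)/2}$. For $t\ge1$ these norms decay exponentially. Now put
\[
 v=\int_0^\infty G_tf\,dt=\frac1{m!}\int_0^\infty g_t\,dt .
\]
For $|a|=\lfloor r\rfloor+2$, we estimate $\partial^av(x)-\partial^av(x')$ by splitting the last integral at $t=|x-x'|^2$. This shows $v\in C^{r+2}(E)$. Finally $Pv=\lim_{t\to0}(v-G_tv)/t=f$.
\end{proof}

\begin{lem}\label{lem:Weyl}
Let $v$ be a function on $B_{3/4}$ with $|v|\le1$ and $\Delta_kv=0$.
\begin{enumerate}[{\normalfont(i)}]
\item On $B_{1/2}$ the function $v$ is smooth and $\|v\|_{C^3}\le C$.
\item Let $v_j$ be continuous on $B_{3/4}$, with $|v_j|\le1$, $\Delta_kv_j\ge-1$, and $v_j\to v$ weakly$^*$ in $L^\infty$. Then $\limsup_j\sup_{B_{1/2}}(v_j-v)\le0$.
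\end{enumerate}
\end{lem}

\begin{proof}
Take a radial $\chi\in C_c^\infty(B_{3/4})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{5/8}$. For $|f|\le1$ and $x\in B_{1/2}$,
\begin{gather*}
 \partial_tH_t(\chi f)(x)=\int f\,\Delta_k\bigl(\chi h_t(x,\cdot)\bigr)\,\omega-e_t(x),\\
 e_t(x)=\int f\,\bigl(2\nabla\chi\cdot\nabla_yh_t(x,\cdot)+h_t(x,\cdot)\Delta_k\chi\bigr)\,\omega .
\end{gather*}
By \eqref{eq:heat}, each derivative of $e_t$ is bounded on $B_{1/2}$ uniformly in $t\in(0,1]$. Taking $f=v$, we get $v=H_t(\chi v)+\int_0^te_s\,ds$. With $t=1$ this is (i). Taking $f=v_j$, we get $v_j\le H_t(\chi v_j)+Ct$. Hence $v_j-v\le H_t(\chi(v_j-v))+Ct$. For fixed $t$ the first term on the right tends to $0$ uniformly on $B_{1/2}$, which gives (ii).
\end{proof}

\section{The contraction theorem}\label{sec:con}

Here we prove Theorem~\ref{thm:con}. We first treat weights which do not vanish. The argument applies to a class of interactions wider than the logarithmic one.

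\begin{prop}\label{prop:con}
Let $\phi_\alpha\in C^1([0,\infty))$ depend only on the orbit of $\alpha$, and suppose $\phi_\alpha'$ is concave. Put $\Phi(x)=\sum_{\alpha\in R^+}\phi_\alpha(|\alpha(x)|)$. Let $K$ be an invariant convex body, and let $V:E\to\RR$ and $U:K\to\RR$ be invariant, with $U$ Lipschitz. Suppose $V-\Lambda q$ is concave and $U-\lambda q$ is convex, where $\lambda>\Lambda$. If
\[
 \rho_0=e^{-V-\Phi}\qquad\text{and}\qquad\rho_1=e^{-U-\Phi}\mathbf 1_K
\]
are probability densities, then the Brenier map from $\rho_0\,dx$ to $\rho_1\,dx$ is $1$-Lipschitz.
\end{prop}

\begin{proof}
The densities are positive and locally Lipschitz on $E$ and on $K$ respectively. By the classical regularity theorem (\cite{Ca3,CF}), the potential $u$ is $C^2$, its gradient is a diffeomorphism of $E$ onto the interior of $K$, and $\rho_1(\nabla u)\det D^2u=\rho_0$. By uniqueness $u$ is invariant, and so it satisfies \eqref{eq:sign}.

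Put $\psi=q-u$. We have to show that $\psi$ is convex. Since $u$ is Lipschitz, $\psi$ grows quadratically. Let $\hat\psi$ be its convex envelope and put $\hat u=q-\hat\psi$. Then
\begin{equation}\label{eq:env}
 \hat u(x)=\max\sum_i\theta_i\bigl(u(x+h_i)-q(h_i)\bigr),
\end{equation}
where the maximum is taken over finite families with $\theta_i>0$, $\sum\theta_i=1$ and $\sum\theta_ih_i=0$. In particular $\hat u$ is convex.

Let $x$ be a point where $\hat u$ is twice differentiable in the sense of Alexandrov. Take a maximizing family, and put $x_i=x+h_i$ and $p=\nabla\hat\psi(x)$. Each $x_i$ minimizes $z\mapsto\psi(z)-p\cdot z$ on $E$. From this and \eqref{eq:env},
\begin{equation}\label{eq:touch}
 \nabla u(x_i)=x_i-p,\qquad\nabla\hat u(x)=x-p,\qquad
 D^2\hat u(x)\ge\sum_i\theta_iD^2u(x_i).
\end{equation}
On the convex hull $X$ of the $x_i$ consider
\[
 G(z)=\log\frac{\rho_0(z)}{\rho_1(z-p)}
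 =U(z-p)-V(z)+\sum_{\alpha\in R^+}
 \bigl(\phi_\alpha(|\alpha(z-p)|)-\phi_\alpha(|\alpha(z)|)\bigr).
\]
We claim that $G$ is strictly convex on $X$. The function $U(z-p)-V(z)$ is strictly convex because $\lambda>\Lambda$. If $\alpha(p)=0$, the term of $\alpha$ vanishes. Otherwise we may assume $\alpha(p)>0$, changing the sign of $\alpha$ if necessary. Comparing the minimizer $x_i$ with $s_\alpha x_i$, we get $\alpha(x_i)\ge0$. Then \eqref{eq:sign} and \eqref{eq:touch} give $\alpha(x_i)\ge\alpha(p)$. Thus $\alpha\ge\alpha(p)$ on $X$, and there the term of $\alpha$ is
\[
 \phi_\alpha\bigl(s-\alpha(p)\bigr)-\phi_\alpha(s),\qquad s=\alpha(z).
\]
Its derivative in $s$ is non-decreasing because $\phi_\alpha'$ is concave. This proves the claim.

By \eqref{eq:touch} and the concavity of $\log\det$,
\[
 \log\det D^2\hat u(x)\ge\sum_i\theta_i\log\det D^2u(x_i)=\sum_i\theta_iG(x_i)\ge G(x).
\]
The last inequality is strict unless all the $x_i$ equal $x$. Hence $\rho_1(\nabla\hat u)\det D^2\hat u\ge\rho_0$ almost everywhere, with strict inequality almost everywhere on the open set $\{\hat\psi<\psi\}$. But the area formula for the gradient of a convex function (cf.~\cite{Mc2}) gives
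\[
 \int\rho_1(\nabla\hat u)\det D^2\hat u\,dx\le\int\rho_1\,dx=\int\rho_0\,dx .
\]
So that open set is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:con}]
Let $L>\sqrt{\Lambda/\lambda}$. Replacing $\nu$ by its image under $y\mapsto y/L$ replaces $\lambda$ by $L^2\lambda$, since $\omega$ is homogeneous. It therefore suffices to show that the Brenier map is $1$-Lipschitz when $\lambda>\Lambda$.

Put $\omega_\eps=\prod_{\alpha\in R^+}(|\alpha|+\eps)^{k_\alpha}$. For each $x$ we have $V\le V(x)+\Lambda/2$ on a half of $B_1(x)$. So \eqref{eq:avg} gives $e^{-V(x)}\omega_1(x)\le Ce^{\Lambda/2}\mu(B_1(x))$, and hence $e^{-V}\omega_1$ is integrable. Take invariant convex bodies $K_\eps$ inside the interior of $\{U<\infty\}$ which exhaust it as $\eps\to0$. Let $\mu_\eps$ and $\nu_\eps$ be the probability measures with densities proportional to $e^{-V}\omega_\eps$ and $e^{-U}\omega_\eps\mathbf 1_{K_\eps}$. They converge to $\mu$ and $\nu$ in total variation.

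Proposition~\ref{prop:con}, with $\phi_\alpha(t)=-k_\alpha\log(t+\eps)$, shows that the Brenier maps $T_\eps$ from $\mu_\eps$ to $\nu_\eps$ are $1$-Lipschitz. By tightness $T_\eps(0)$ stays bounded, so a subsequence converges locally uniformly. The limit is a $1$-Lipschitz gradient of a convex function and pushes $\mu$ to $\nu$. By uniqueness it is the Brenier map.
\end{proof}

\section{Solutions close to a quadratic polynomial}\label{sec:flat}

The aim of this section is the following criterion.

\begin{thm}\label{thm:flat}
Let $u$ be a regular solution with $C^\sigma$ data. Suppose that some blow-up of $u$ at $z$ is a quadratic polynomial. Then $u$ is of class $C^{\sigma+2}$ and $D^2u>0$ in a neighborhood of $z$.
\end{thm}

We need four lemmas. Fix $\delta\in(0,\frac13]$ with $\delta\le\sigma$.

\begin{lem}\label{lem:sub}
A regular solution on $B_r$ satisfies $\Delta_k(u-q)\ge F$.
\end{lem}

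\begin{proof}
Off the walls, the ordinary Monge--Amp\`ere measure of $u$ has density $e^F\omega/\omega(\nabla u)$. So \eqref{eq:MA} holds almost everywhere, with the Alexandrov Hessian. The inequality of the weighted means gives
\[
 \operatorname{tr}D^2u+\sum_{\alpha\in R^+}k_\alpha\frac{\partial_\alpha u}{\alpha(x)}
 \ge Ne^{F/N}\ge N+F .
\]
The singular part of $\Delta u$ is non-negative. Hence $\operatorname{div}(\omega\nabla u)\ge(N+F)\omega$ off the walls, in the sense of distributions. Now cut a test function off at distance $\eps$ from the walls. The error is the integral of $O(\omega/\eps)$ over a set of volume $O(\eps)$. It tends to $0$ because $\omega$ vanishes on the walls. So the inequality holds on $B_r$. As $u$ and $F$ are invariant, we may average test functions over $W$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:step}
There are $\rho\in(0,\frac18)$ and $\eta>0$ with the following property. Let $u$ be a regular solution on $B_1$ with $|u-q|\le\eps\le\eta$ and $|F|\le\eta\eps$. Then there are an invariant affine function $\ell$ and an admissible $A$ such that $J(A)=1$, $\|A-I\|\le C\eps$, and
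\[
 \bigl|\rho^{-2}(u-\ell)(\rho Ax)-q(x)\bigr|\le\rho^\delta\eps\qquad(x\in B_2).
\]
\end{lem}

\begin{proof}
Consider any sequence of regular solutions $u_j$ with $|u_j-q|\le\eps_j\to0$ and $\sup|F_j|/\eps_j\to0$. It suffices to verify the conclusion along a subsequence, with $\rho$ and $C$ independent of the sequence.

By convexity $\nabla u_j\to\operatorname{id}$ locally uniformly. For large $j$, the function $u_j^*(y)=\sup_{x\in B_1}(x\cdot y-u_j(x))$ is a regular solution on $B_{3/4}$, and $|u_j^*-q|\le\eps_j$ there. Put
\[
 v_j=(u_j-q)/\eps_j,\qquad v_j'=(u_j^*-q)/\eps_j .
\]
By Lemma~\ref{lem:sub}, $\Delta_kv_j\ge-o(1)$ and $\Delta_kv_j'\ge-o(1)$. Pass to weak$^*$ limits $v$ and $v'$ on $B_{3/4}$. Then $\Delta_kv\ge0$ and $\Delta_kv'\ge0$. Young's inequality and its case of equality give
\begin{equation}\label{eq:Young}
 v_j+v_j'\ge0,\qquad
 v_j(x)+v_j'(\nabla u_j(x))=-\eps_j^{-1}q\bigl(\nabla u_j(x)-x\bigr)\le0 .
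\end{equation}
Hence, for $0\le\zeta\in C_c(B_{3/4})$,
\[
 \int\zeta v_j'\,\omega=\int\zeta(\nabla u_j)\,v_j'(\nabla u_j)\,e^{F_j}\omega
 \le-\int\zeta v_j\,\omega+o(1).
\]
Thus $v'=-v$, and so $\Delta_kv=0$. Apply Lemma~\ref{lem:Weyl}~(ii) to both sequences and use $v_j\ge-v_j'$. We conclude that $v_j\to v$ uniformly on $B_{1/2}$.

Let $P$ be the Taylor polynomial of $v$ of degree two at $0$. It is invariant, and $\Delta_kP$ is the constant $\Delta_kv(0)=0$. By Lemma~\ref{lem:Weyl}~(i), its coefficients are bounded and $|v-P|\le C_0|x|^3$. Let $\ell$ be the affine part of $\eps_jP$. Put $A=\tau(I+\eps_jD^2P)^{-1/2}$, where $\tau>0$ is chosen so that $J(A)=1$. Since
\[
 \log J(I+\eps_jD^2P)=\eps_j\Delta_kP+O(\eps_j^2),
\]
we have $\tau=1+O(\eps_j^2)$. Therefore the quantity to be estimated is at most $(27C_0\rho+o(1))\eps_j$. It remains to fix $\rho$ with $27C_0\rho<\rho^{1/3}$.
\end{proof}

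We measure the continuity of $F$ along the graph of $\nabla u$ by
\[
 [F]_u=\sup_{x\ne x'}
 \frac{|F(x)-F(x')|}{\bigl(|x-x'|+|\nabla u(x)-\nabla u(x')|\bigr)^\delta}.
\]

\begin{lem}\label{lem:eps}
There are $\eps_*,\gamma,C>0$, depending only on $(E,R,k)$ and $\delta$, with the following property. If $u$ is a regular solution on $B_1$ and $\sup|u-q|$, $\sup|F|$ and $[F]_u$ are at most $\eps_*$, then $\|u\|_{C^{2+\gamma}(B_{1/16})}\le C$.
\end{lem}

\begin{proof}
By Campanato's description of H\"older spaces, it suffices to find for each $x\in B_{1/8}$ a quadratic polynomial $Q_x$ such that
\begin{equation}\label{eq:Camp}
 |u(x')-Q_x(x')|\le C|x'-x|^{2+\gamma}\qquad(x'\in B_{1/8}).
\end{equation}

First let $z\in Z\cap B_{1/8}$, and put
\[
 u_0(x)=9e^{-F(z)/N}\bigl(u(z+x/3)-q(z)-z\cdot x/3\bigr).
\]
This is a solution on $B_2$ with right-hand side $F_0(x)=F(z+x/3)-F(z)$, and $|u_0-q|\le C\eps_*$. Put $\eps=M\eps_*$ with a large constant $M$. We construct inductively solutions
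\[
 u_j(x)=\rho^{-2j}(u_0-\ell_j)(\rho^jA_jx)
\]
such that $J(A_j)=1$, $|u_j-q|\le\eps\rho^{j\delta}$ on $B_2$, and $\|A_{j+1}-A_j\|\le C\eps\rho^{j\delta}$. Suppose $u_j$ has been constructed. If $\eps$ is small, then $\|A_j^{\pm1}\|\le2$, and $|\nabla u_j|\le2$ on $B_1$. So both $x$ and $\nabla u_0(x)-\nabla u_0(0)$ are $O(\rho^j)$ on $\rho^jA_jB_1$. Hence the right-hand side $F_0(\rho^jA_jx)$ of $u_j$ is at most $C\eps_*\rho^{j\delta}$ in absolute value on $B_1$. If $M\ge C/\eta$, Lemma~\ref{lem:step} yields $u_{j+1}$.

The polynomial $\ell_j+q\circ A_j^{-1}$ differs from $u_0$ by at most $\eps\rho^{j(2+\delta)}$ on $B_{\rho^j}$. Summing the differences of consecutive polynomials and returning to $u$, we obtain an invariant quadratic polynomial $Q_z$ with $\MA(Q_z)=e^{F(z)}$ and
\begin{equation}\label{eq:onZ}
 \|D^2Q_z-I\|\le C\eps_*,\qquad
 |u(x')-Q_z(x')|\le C\eps_*|x'-z|^{2+\delta}\quad\text{on }B_{1/3}(z).
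\end{equation}
This proves \eqref{eq:Camp} on $Z$. In particular it proves the lemma if $R=\emptyset$.

We proceed by induction on the number of roots. Let $x\in B_{1/8}\setminus Z$, let $z$ be its projection to $Z$, and put $r=|x-z|$ and $A=(D^2Q_z)^{-1/2}$. If $\eps_*$ is small, then $\tilde u(\xi)=r^{-2}u^z(rA\xi)$ is a solution on $B_{3/2}$ with right-hand side $F(z+rA\xi)-F(z)$. By \eqref{eq:onZ},
\begin{equation}\label{eq:close}
 |\tilde u-q|\le C\eps_*r^\delta\quad\text{on }B_{3/2}.
\end{equation}
The point $x$ corresponds to a point $\xi_0$ of the compact set $K=\{\xi\in Z^\perp;\,\frac34\le|\xi|\le\frac54\}$.

For $p\in K$ we have $R_p\subsetneq R$. Take $s=s(p)$ small, and then $\eps_*$ so small that $\nabla\tilde u$ maps $B_s(p)$ into $B_{2s}(p)$. The function
\[
 \xi\longmapsto s^{-2}\bigl(\tilde u(p+s\xi)-q(p)-s\,p\cdot\xi\bigr)
\]
is a regular solution for $R_p$ on $B_1$, at distance at most $C\eps_*/s^2$ from $q$. By \eqref{eq:loc}, the supremum and the seminorm of its right-hand side are at most $C\eps_*+C_ps$. So the induction hypothesis applies to it. We cover $K$ by finitely many of the balls $B_{s(p)/32}(p)$ and choose $\eps_*$ suitable for all of them. We get $\|\tilde u\|_{C^{2+\gamma_1}(B_c(\xi_0))}\le C$ for some $c,\gamma_1>0$.

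Interpolation with \eqref{eq:close} gives $\|\tilde u-q\|_{C^{2+\gamma}(B_c(\xi_0))}\le Cr^\gamma$ for some $\gamma\in(0,\delta]$. Let $Q_x$ be the Taylor polynomial of $u$ of degree two at $x$. The last estimate yields \eqref{eq:Camp} for $|x'-x|\le cr/2$. It also yields
\[
 |Q_x(x')-Q_z(x')|\le Cr^\gamma(r+|x'-x|)^2 .
\]
Together with \eqref{eq:onZ}, this gives \eqref{eq:Camp} for $|x'-x|\ge cr/2$.
\end{proof}

The equation is not translation invariant, so we do not use difference quotients to gain further derivatives. We use Bony's paraproduct $T_b$ instead. Let $0<s<t<2s$ be non-integral. We need the following facts (\cite{Bo}, \cite[Chapter~3]{Ta}).
\begin{enumerate}[(a)]
\item For non-integral $r>0$, the norm of $T_b$ on $C^r(E)$ is at most $C_r\|b\|_\infty$.
\item If $\NN$ is smooth and $p\in C^s(E)$, then $\NN(p)-T_{\NN'(p)}p\in C^t(E)$.
\item If $b,p\in C^s(E)$ and $\chi\in C_c^\infty(E)$, then $\chi T_bp-T_b(\chi p)\in C^t(E)$.
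\end{enumerate}
Here $p$ may be vector-valued. Fact (c) holds because both terms agree with $T_{\chi b}p$ modulo $C^t(E)$.

\begin{lem}\label{lem:boot}
Let $u$ be a regular solution with $C^\sigma$ data. If $u$ is of class $C^{2+s}$ on an open set for some $s>0$, then $D^2u>0$ and $u\in C^{2+\sigma}_{\rm loc}$ on that set.
\end{lem}

\begin{proof}
The ratios $\partial_\alpha u/\alpha(x)$ are locally bounded, so \eqref{eq:MA} gives $D^2u>0$. It suffices to show that $u\in C^{2+s}_{\rm loc}$ implies $u\in C^{2+t}_{\rm loc}$ whenever $s<t\le\sigma$ are non-integral and $t<\min(2s,s+1)$. We check this near a point $z$. Passing to $u^z$ and using \eqref{eq:scale}, we may assume that $z=0$ and $D^2u(0)=I$.

Put $v=u-q$. The operator $\HH=(D^2,(\delta_\alpha)_{\alpha\in R^+})$ is bounded from $C^{r+2}(E)$ to $C^r(E)$, and $\HH v(0)=0$. Near $0$, the logarithm of \eqref{eq:MA} reads
\[
 \Delta_kv+\NN(\HH v)=F\in C^t,
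\]
where $\NN$ is smooth, $\NN(0)=0$ and $\NN'(0)=0$. Take radial cut-off functions $\chi$ and $\chi_1$ supported in a small ball, with $0\le\chi_1\le1$, $\chi=1$ near $0$, and $\chi_1=1$ on the support of $\chi$. Put $p=\chi_1\HH v$ and $b=\NN'(p)$. By shrinking the ball we make $\|b\|_\infty$ as small as we please.

Since $\chi$ and $v$ are invariant, $\delta_\alpha(\chi v)=\chi\delta_\alpha v+v\delta_\alpha\chi$. Hence $\HH(\chi v)-\chi p\in C^{s+1}(E)$. By (b) and (c),
\[
 (\Delta_k-1+T_b\HH)(\chi v)\in C^t(E).
\]
By (a) and Lemma~\ref{lem:Schauder}, the operator on the left is an isomorphism of $C^{r+2}(E)$ onto $C^r(E)$ both for $r=s$ and for $r=t$. Therefore $\chi v\in C^{t+2}(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Replace $u$ by $u^z$. After multiplying all the $A_h$ on the right by one admissible map, we may assume that $u_h\to q$ along a sequence $h\to0$. Then $F_h\to0$ uniformly on $B_1$. Since $u$ has $C^\sigma$ data, \eqref{eq:Ah} gives
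\[
 [F_h]_{u_h}\le C\bigl(\|A_h\|+\|hA_h^{-1}\|\bigr)^\delta\to0\quad\text{on }B_1 .
\]
So Lemma~\ref{lem:eps} applies to some $u_h$, and Lemma~\ref{lem:boot} finishes the proof.
\end{proof}

\begin{rem}\label{rem:off}
If $z$ lies on no wall, every blow-up at $z$ is quadratic by the classical J\"orgens--Calabi--Pogorelov theorem. Thus entire solutions are smooth off the walls, with positive definite Hessian.
\end{rem}

\section{The J\"orgens--Calabi--Pogorelov theorem}\label{sec:JCP}

We prove Theorem~\ref{thm:JCP} by induction on $d$, the case $d=0$ being trivial, and then deduce Theorem~\ref{thm:reg}. We may assume $R\ne\emptyset$.

Let $u$ be an entire solution. By Corollary~\ref{cor:regular}, $u$ and $u^*$ are regular. Subtracting an invariant affine function, we assume that $u(0)=0$ and $\nabla u(0)=0$. Throughout this section $y=\nabla u(x)$. For $t>0$ put
\[
 \Theta_u(t)=e^{F/2}\,t^{N/2}\int_Ee^{-t\,x\cdot y}\,\omega(x)\,dx .
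\]
The integral converges because $x\cdot y\ge u(x)$. By \eqref{eq:scale},
\begin{equation}\label{eq:Theta}
 \Theta_{u_h}(t)=\Theta_u(t/h).
\end{equation}
The following is a form of the monotonicity formula of Collins and Tong \cite{CT}.

\begin{lem}\label{lem:mono}
$\Theta_u$ is non-decreasing. If it is constant, then $u$ is positively homogeneous of degree two.
\end{lem}

\begin{proof}
Let $dm=e^{-t\,x\cdot y}\omega\,dx$ and $H=D^2u$. Almost every ray from the origin avoids the walls, and $u$ is smooth near such a ray by Remark~\ref{rem:off}. Since $\omega\,dx$ is homogeneous of degree $N$, integration by parts along the rays gives
\[
 N\int dm=t\int\bigl(x\cdot y+x\cdot Hx\bigr)\,dm .
\]
Apply the same formula to $u^*$ and change variables by $\nabla u$. We get
\[
 N\int dm=t\int\bigl(x\cdot y+y\cdot H^{-1}y\bigr)\,dm .
\]
Adding the two formulas, we find
\[
 \Theta_u'(t)=e^{F/2}t^{N/2}\int\Bigl(\frac N{2t}-x\cdot y\Bigr)dm
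 =\frac14e^{F/2}t^{N/2}\int\bigl|H^{1/2}x-H^{-1/2}y\bigr|^2dm\ge0 .
\]
If this vanishes, then $\nabla(x\cdot y-2u)=Hx-y=0$ off the walls. Hence $x\cdot y=2u$ everywhere.
\end{proof}

\begin{lem}\label{lem:reduce}
If $u$ is homogeneous of degree two, then $u$ is smooth and $D^2u>0$ on $E\setminus\{0\}$.
\end{lem}

\begin{proof}
Let $z\ne0$ and $v=u^z$. By Theorem~\ref{thm:flat}, it suffices to show that a blow-up $v_0=\lim v_h$ is quadratic. Put
\[
 \xi_h=\sqrt h\,A_h^{-1}z,\qquad\eta_h=A_h\nabla u(z)/\sqrt h .
\]
These vectors are fixed by $W_z$, and $\xi_h\cdot\eta_h=2u(z)>0$. By homogeneity $v_h(t\xi_h)=t^2u(z)$ for $t\ge0$, so $\xi_h$ is bounded by \eqref{eq:norm}. Euler's identity for $u$ at $z+A_hx$ reads
\[
 \xi_h\cdot\nabla v_h(x)-\eta_h\cdot x=\sqrt h\,\bigl(2v_h(x)-x\cdot\nabla v_h(x)\bigr).
\]
Hence $\eta_h$ is bounded too. In the limit along a subsequence we get $\partial_\xi v_0(x)=\eta\cdot x$, with $\xi\cdot\eta=2u(z)$. Thus
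\[
 v_0(t\xi+x')=t^2u(z)+v_0(x')\qquad(t\in\RR,\ x'\in\eta^\perp).
\]
The hyperplane $\eta^\perp$ contains $R_z$. The linear map which fixes it pointwise and sends $\eta$ to $\xi$ commutes with $W_z$. After composition with this map the above splitting is orthogonal. Applying Definition~\ref{defn:sol} to product sets, we see that the restriction of $v_0$ to $\eta^\perp$ is an entire solution for $R_z$. It is quadratic by the induction hypothesis, and so is $v_0$.
\end{proof}

\begin{prop}\label{prop:homog}
If $u$ is homogeneous of degree two, then $u$ is a quadratic form.
\end{prop}

We prepare the proof with a computation. By Lemma~\ref{lem:reduce} and \eqref{eq:sign}, the ratios
\[
 b_\alpha=\frac{\alpha(x)}{\alpha(y)}\qquad(\alpha\in R)
\]
extend to positive smooth functions on $E\setminus\{0\}$, homogeneous of degree zero. Fix an irreducible component $R'$ of $R$ and put $m=\min_{\alpha\in R'}b_\alpha$. This function is invariant. Let $\mathscr C$ be the open chamber of $R^+$, so that $x\in\mathscr C$ implies $y\in\mathscr C$. At a point of $\mathscr C$, each $b_\gamma$ with $\gamma\in R'$ is a convex combination of the $b_\alpha$ with $\alpha\in R'$ simple. So the minimum defining $m$ is attained at a simple root. With $(u^{ij})=(D^2u)^{-1}$, define on $\mathscr C$ the operators
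\[
 L=\sum_{i,j}u^{ij}\partial_i\partial_j+\sum_{\gamma\in R^+}\frac{k_\gamma}{\gamma(y)}\,\partial_\gamma,
 \qquad L_\alpha=L+\frac2{\alpha(y)}\,\partial_\alpha .
\]

\begin{lem}\label{lem:root}
Let $\alpha\in R'$ be simple, and suppose $b_\alpha=m$ at a point of $\mathscr C$. Then $L_\alpha b_\alpha\le0$ at that point. If equality holds, then $b_\gamma=m$ at that point for every root $\gamma$ not orthogonal to $\alpha$.
\end{lem}

\begin{proof}
The definition of $L$, and the logarithm of \eqref{eq:MA} differentiated in the direction $\alpha$, give
\[
 L\bigl(\alpha(x)\bigr)=\sum_{\gamma\in R^+}k_\gamma\frac{\alpha\cdot\gamma}{\gamma(y)},\qquad
 L\bigl(\alpha(y)\bigr)=\sum_{\gamma\in R^+}k_\gamma\frac{\alpha\cdot\gamma}{\gamma(x)} .
\]
Apply $L$ to $\alpha(x)=b_\alpha\,\alpha(y)$. The cross term is $2\partial_\alpha b_\alpha$, since the gradient of $\alpha(y)$ is $(D^2u)\alpha$. Hence
\[
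 \alpha(y)\,L_\alpha b_\alpha
 =\sum_{\gamma\in R^+}k_\gamma\,(\alpha\cdot\gamma)\,\frac{\tau_\gamma}{\gamma(x)\gamma(y)},
 \qquad\tau_\gamma=\gamma(x-b_\alpha y)=(b_\gamma-b_\alpha)\,\gamma(y).
\]
Only roots of $R'$ contribute, and for them $\tau_\gamma\ge0$ at the given point. Also $\tau_\alpha=0$.

The reflection $s_\alpha$ permutes $R^+\setminus\{\alpha\}$. Pair each $\gamma$ in this set satisfying $\alpha\cdot\gamma>0$ with $\gamma'=s_\alpha\gamma=\gamma-2(\alpha\cdot\gamma)\alpha$. Then $k_{\gamma'}=k_\gamma$, $\tau_{\gamma'}=\tau_\gamma$ and $\alpha\cdot\gamma'=-\alpha\cdot\gamma$. So the pair contributes
\[
 k_\gamma\,(\alpha\cdot\gamma)\,\tau_\gamma
 \Bigl(\frac1{\gamma(x)\gamma(y)}-\frac1{\gamma'(x)\gamma'(y)}\Bigr).
\]
The last factor is negative, because $\gamma>\gamma'>0$ on $\mathscr C$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:homog}]
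By homogeneity, $m$ attains its minimum $m_0$ on the connected set $\overline{\mathscr C}\setminus\{0\}$. We show by Hopf's barrier argument that $m$ is constant. Suppose it is not. Then there are points $x_0\in\overline{\mathscr C}\setminus\{0\}$ and $a\in\mathscr C$, and radii $0<r_1<|x_0-a|<r_2<|a|$, such that $m(x_0)=m_0$ and $m>m_0$ on $\overline{B_{r_1}(a)}$. Put
\[
 X=\{x\in\overline{\mathscr C};\ r_1\le|x-a|\le r_2\},\qquad
 \varphi(x)=e^{-M|x-a|^2}-e^{-Mr_2^2}.
\]
For $\gamma\in R^+$ we have on $\mathscr C$
\[
 \frac{\partial_\gamma\varphi}{\gamma(y)}
 =2Me^{-M|x-a|^2}\,\frac{\gamma(a)-\gamma(x)}{\gamma(y)}
 \ge-2Me^{-M|x-a|^2}b_\gamma .
\]
On $X$ the $b_\gamma$ are bounded and $(u^{ij})$ is uniformly elliptic. So for large $M$ we have $L_\alpha\varphi>0$ on $X\cap\mathscr C$ for every simple $\alpha$.

For small $\eps>0$, the minimum of $m-\eps\varphi$ on $X$ is less than $m_0$ and is attained at a point $x_1$ with $r_1<|x_1-a|<r_2$. Suppose $x_1\in\mathscr C$, and take a simple $\alpha\in R'$ with $b_\alpha(x_1)=m(x_1)$. Then $b_\alpha-\eps\varphi$ has a local minimum at $x_1$. But $L_\alpha(b_\alpha-\eps\varphi)<0$ there by Lemma~\ref{lem:root}, which is impossible.

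So $x_1$ lies on a wall. Let $\xi$ be the orthogonal projection of $a$ to the span of $R_{x_1}$. Then $\gamma(\xi)=\gamma(a)>0$ for all positive $\gamma\in R_{x_1}$. Hence $x_1+t\xi\in X$ for small $t>0$. Moreover $\partial_\xi\varphi(x_1)>0$, since $(a-x_1)\cdot\xi=|\xi|^2$. Take $\alpha\in R'$ with $b_\alpha(x_1)=m(x_1)$. Since $m$ is invariant and $\sum_{w\in W_{x_1}}w\xi=0$,
\[
 m(x_1+t\xi)\le\frac1{\#W_{x_1}}\sum_{w\in W_{x_1}}b_\alpha(x_1+t\,w\xi)=m(x_1)+O(t^2).
\]
So $m-\eps\varphi$ is smaller at $x_1+t\xi$ than at $x_1$, again a contradiction. Thus $m\equiv m_0$.

Now let $x\in\mathscr C$, and let $\alpha\in R'$ be a simple root with $b_\alpha(x)=m_0$. Then $b_\alpha$ has a minimum at $x$, so equality holds in Lemma~\ref{lem:root}. Hence $b_\gamma(x)=m_0$ for the simple roots $\gamma$ adjacent to $\alpha$. The Coxeter graph of $R'$ is connected, so this holds for all the simple roots of $R'$. In other words, $x-m_0y$ is orthogonal to $R'$. By equivariance and continuity this is true on all of $E$.

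Applying this to each component, we obtain
\[
 u(x)=\sum_jc_j\,q(x_j)+u(x_Z)
\]
with $c_j>0$. Here the $x_j$ are the projections of $x$ to the spans of the components of $R$, and $x_Z$ is its projection to $Z$. The restriction $u|_Z$ is an entire solution of the unweighted equation. It is quadratic by the classical theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:JCP}]
By Lemma~\ref{lem:compact}, $u_h$ converges to an entire solution $u_\infty$ along a sequence $h\to\infty$. By \eqref{eq:norm}, dominated convergence and \eqref{eq:Theta}, we have $\Theta_{u_\infty}(t)=\lim_h\Theta_u(t/h)$. This limit does not depend on $t$, because $\Theta_u$ is monotone. So $u_\infty$ is a quadratic form by Lemma~\ref{lem:mono} and Proposition~\ref{prop:homog}.

After multiplying all the $A_h$ on the right by one admissible map, we may assume $u_\infty=q$. Lemma~\ref{lem:eps} then bounds $u_h$ in $C^{2+\gamma}(B_{1/16})$ for large $h$. Hence $D^2u_h\to I$ uniformly on $B_{1/16}$. Let $x\in E$. The sections $S_h$ exhaust $E$, so $A_h^{-1}x\to0$. Comparing $D^2u_h(A_h^{-1}x)$ with $D^2u_h(0)$, we get
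\[
 (1-o(1))\,D^2u(0)\le D^2u(x)\le(1+o(1))\,D^2u(0).
\]
Hence $D^2u$ is constant.
\end{proof}

Combining Theorem~\ref{thm:JCP} with Lemma~\ref{lem:compact} and Theorem~\ref{thm:flat}, we obtain the local regularity theorem.

\begin{thm}\label{thm:local}
Every regular solution with $C^\sigma$ data is of class $C^{\sigma+2}_{\rm loc}$ and has positive definite Hessian.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Both measures are equivalent to Lebesgue measure. So the Brenier potential $u$ and its transform $u^*$ are finite on $E$, and their gradients are inverse to each other almost everywhere. By uniqueness $u$ is invariant. For a Borel set $X$, the sets $\partial u(X)$ and $(\nabla u^*)^{-1}(X)$ differ by a null set. Therefore
\[
 |\partial u(X)|_\omega=\int_X\frac f{g\circ\nabla u}\,\omega\,dx .
\]
Thus $u$ is a solution. By Corollary~\ref{cor:regular} it is regular and $\nabla u$ is a homeomorphism of $E$. Now apply Theorem~\ref{thm:local}.
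\end{proof}

\section{$\beta$-ensembles}\label{sec:beta}

Let $E=\RR^n$, let $W$ be the symmetric group, and let $k\equiv\beta>0$. The $\beta$-ensemble with potential $v:\RR\to\RR$ is the probability measure
\[
 \mathbb P_v=\frac1{Z_v}\prod_{i<j}|x_i-x_j|^\beta\,e^{-n\sum_iv(x_i)}\,dx ,
\]
where we assume $Z_v<\infty$.

\begin{cor}\label{cor:beta}
Let $v_0$ and $v_1$ be $C^2$ potentials, and let $T=(T_1,\dots,T_n)$ be the Brenier map from $\mathbb P_{v_0}$ to $\mathbb P_{v_1}$. The following hold for all $n$ and all $\beta>0$.
\begin{enumerate}[{\normalfont(i)}]
\item $T$ is a $C^2$ diffeomorphism of $\RR^n$. It is smooth if $v_0$ and $v_1$ are smooth.
\item If $v_0''\le\Lambda$ and $v_1''\ge\lambda>0$, then $0<DT\le\sqrt{\Lambda/\lambda}$ everywhere, and
\[
 0<\frac{T_i(x)-T_j(x)}{x_i-x_j}\le\sqrt{\Lambda/\lambda}
 \qquad\text{whenever }x_i\ne x_j .
\]
\item If $v_0''$ and $v_1''$ both take values in $[\lambda,\Lambda]$ with $\lambda>0$, then $DT$ and these quotients are also bounded below by $\sqrt{\lambda/\Lambda}$.
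\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:reg} gives (i). Theorem~\ref{thm:con}, with the constants $n\Lambda$ and $n\lambda$, gives the bound on $DT$ in (ii). For the quotients, use the equivariance of $T$ and compare $x$ with its image under the transposition $(i\,j)$. Applying (ii) to $T^{-1}$ gives (iii).
\end{proof}

Thus, under the hypothesis of (ii), one deterministic coupling of the two ensembles controls all the gaps at once, on every configuration. We note that the bounds on higher derivatives which come from the proof of (i) depend on $n$.

\begin{exm}
For any $R$ and $k$, let $V=\Lambda q$ and $U=\lambda q$ up to additive constants. Then $T(x)=\sqrt{\Lambda/\lambda}\,x$, so the constant in Theorem~\ref{thm:con} is attained.

Now let $E=\RR$ and $k>0$. Invariance cannot be dropped. If the densities are proportional to $|x|^ke^{-x^2/2}$ and $|x|^ke^{-(x-1)^2/2}$, then $T(x_0)=0$ for some $x_0<0$. Near $x_0$ the function $|T(x)|$ is comparable to $|x-x_0|^{1/(k+1)}$, so $T$ is not Lipschitz.

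The two weights must also be the same. If the densities are proportional to $|x|^ke^{-x^2/2}$ and $|x|^{k'}e^{-x^2/2}$, then $|T(x)|$ is comparable to $|x|^{(k+1)/(k'+1)}$ near $0$. So $T$ is not a diffeomorphism when $k'\ne k$, and it is not Lipschitz when $k'>k$.
\end{exm}

\end{document}
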